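\documentclass[12pt]{article}

\usepackage{amssymb, amsmath, amsthm}
\numberwithin{equation}{section}
\newtheorem{lem}{Lemma}[section]
\newtheorem{pro}{Proposition}[section]
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}{Corollary}[section]
\newtheorem{defn}{Definition}[section]

\def\prf{\medbreak\noindent{\bf Proof}:\enspace}
\def\qed{\hspace*{\fill}$\square$\par}
\def\Z{{\bf Z}}\def\R{{\bf R}}\def\Q{{\bf Q}}\def\C{{\bf C}}
\def\P{{\bf P}}\def\E{{\bf E}}
\def\cC{{\mathcal C}}\def\cF{{\mathcal F}}\def\cL{{\mathcal L}}\def\cQ{{\mathcal Q}}
\def\eps{\varepsilon}
\def\re{{\rm Re}\,}\def\var{{\rm Var}\,}\def\dist{{\rm dist}}

\begin{document}

\title{Matching for Almost Every $\alpha$ in the Dynamical Systems
$\beta x+\alpha\bmod 1$,\\ the Case of Salem Numbers of Degree Four}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The map $\beta x+\alpha\bmod1$ has matching if the orbits of $0$ and $1$ meet.
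We prove that this happens for Lebesgue almost every $\alpha$ whenever $\beta$ is
a Salem number of degree four. This settles a question left open by Bruin,
Carminati and Kalle, and gives the first slopes with this property which are not
Pisot numbers. The difference of two orbits, read through a Galois conjugate of
modulus one, is a walk in the plane. The proof rests on a central limit theorem
and a recurrence theorem for this walk.
\end{abstract}

\section{Introduction}

In 1964 Parry \cite{P} computed the invariant density of the map
$T_\alpha(x)=\beta x+\alpha\bmod1$, where $\beta>1$ and $0\le\alpha<1$. Up to
normalization it is
\begin{equation}\label{parry}
h(x)=\sum_{n\ge0}\beta^{-n}\big(1_{\{x<T_\alpha^n1\}}-1_{\{x<T_\alpha^n0\}}\big)\,.
\end{equation}
The orbits of $0$ and $1$ also govern the symbolic dynamics. Their codings are
the two strings $\underline u^{\alpha,\beta}$ and $\underline v^{\alpha,\beta}$
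which bound the shift space. Faller and Pfister \cite{FP} showed which pairs of
strings occur, and how $\alpha$, $\beta$ and the entropy are recovered from them.
We study how the two strings are related when $\beta$ is fixed and $\alpha$ is
typical. One says that $T_\alpha$ has {\sf matching} if
\begin{equation}\label{match}
T_\alpha^n0=T_\alpha^n1\quad\text{for some $n\ge1$}\,.
\end{equation}
The strings then have a common tail and \eqref{parry} is a finite sum, although
as a rule there is no Markov partition.

Bruin, Carminati and Kalle \cite{BCK} investigated the slopes for which
\eqref{match} holds for almost every $\alpha$. They proved it for the quadratic
Pisot numbers and for the tribonacci number; see also \cite{BK} and \cite{SLD}.
Dajani and Huang \cite{DH} proved it for the roots of $x^m=q(x^{m-1}+\cdots+1)$.
All these slopes are Pisot numbers, for which $T_\alpha^n1-T_\alpha^n0$ takes
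finitely many values. In \cite{BCK} intervals of matching parameters are also
found for the Salem number defined by $\beta^4-\beta^3-\beta^2-\beta+1=0$, and it
is left open whether they have full measure. Our main result, Theorem
\ref{main}, is that {\it for every Salem number $\beta$ of degree four,
$T_\alpha$ has matching for almost every $\alpha$}. To our knowledge no such
result was known for any slope outside the Pisot class. Degree four also plays a
special role in Boyd's theorem on periodic expansions \cite{Bo1} and in recent
work on Bernoulli convolutions \cite{CFMZ}; we use neither.

For such a slope the difference $T_\alpha^n1-T_\alpha^n0$ has a Galois conjugate
in $\C$, which at each step is rotated and shifted by an integer. Matching means
that it hits the origin. Boyd \cite{Bo2} used a random walk as a heuristic model
for conjugates of this kind, and P\'olya's theorem then suggests the answer. There
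are two obstacles. First, the steps depend on the position, and in the plane an
arbitrarily small radial bias of their covariance can destroy recurrence. Second,
it is not clear that the origin can be reached at all from far away.

In section \ref{s2} we write the walk as a martingale plus a correction. In
section \ref{s3} we prove that far from the origin it is asymptotically Gaussian
and isotropic, Theorem \ref{clt}. The tool is the maximum principle, as in
Lawler's work on balanced random environments \cite{La}. Section \ref{s4} removes
the second obstacle, Theorem \ref{access}. Section \ref{s5} removes the first: a
coupling and a spectral estimate show that the bias is small enough, after
summation over scales, to give recurrence, Theorem \ref{rec}. Up to that point
$\alpha$ is fixed. We let it vary in the last section. The proof gives no rate
for the measure of the parameters which have not matched by time $n$, and we
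claim nothing for Salem numbers of higher degree.

\section{Pairs of orbits of $\beta x+\alpha\bmod1$}\label{s2}

Throughout, $\beta$ is a Salem number of degree four. The positive constants $c$
and $C$ may change from line to line. They may depend on $\beta$, $\alpha$ and on
exponents called $\eps$ or $p$. Lebesgue measure is denoted by $|\cdot|$.

\subsection{Salem numbers of degree four}

The conjugates of $\beta$ are $\beta^{-1}$, $\theta$ and $\bar\theta$, where
$|\theta|=1$. The number $\beta$ is a unit and $\theta$ is not a root of unity.
For $\gamma\in\Q(\beta)$ let $w(\gamma)\in\R$ and $z(\gamma)\in\C$ be its images
under $\beta\mapsto\beta^{-1}$ and $\beta\mapsto\theta$. The map
$\gamma\mapsto(\gamma,w(\gamma),z(\gamma))$ embeds $\Z[\beta]$ as a lattice in
$\R^2\times\C$, and
\begin{equation}\label{norm}
|\gamma|\,|w(\gamma)|\,|z(\gamma)|^2\ge1\quad\text{for $0\ne\gamma\in\Z[\beta]$}\,.
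\end{equation}
We set $W_0:=\beta(\beta+1)/(\beta-1)$ and $W:=4W_0$.

\begin{lem}\label{arith}
1) Let $B$ be a union of non-overlapping intervals of length $\eta$, and let
$\rho\ge\eta^{-1/2}$. At most $C|B|\rho^2$ numbers $\gamma\in B\cap\Z[\beta]$ with
$|w(\gamma)|\le W$ have $z(\gamma)$ in a given disc of radius $\rho$.\\
2) Every disc of large enough radius contains a point $z(\gamma)$ with
$\gamma\in\Z[\beta]$ and $|\gamma|,|w(\gamma)|\le1/2$.\\
3) There is $B_0\ge1$ such that, for large $Q$, any $Q^{B_0}$ consecutive powers
of $\theta$ are $1/Q$-dense in the unit circle.\\
4) $\beta^{-1}+\beta^{-2}<1$. If $\beta<2$, then $\beta-1$ is a unit.
\end{lem}

\prf 1) By \eqref{norm}, two such numbers in one interval have images at distance
at least $c\eta^{-1/2}$.
2) The action of $\C$ on the torus $(\R^2\times\C)/\Z[\beta]$ is minimal, because
no non-zero element of $\Q(\beta)$ has $z=0$.
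3) Baker's theorem \cite[Theorem 3.1]{Ba} gives $|\theta^q-1|\ge q^{-C}$ for
$q\ge2$. Choose $q\le CQ$ with $|\theta^q-1|\le1/Q$, and use the powers of
$\theta^q$.
4) Let $\tau:=\beta+\beta^{-1}$. The absolute norm of $\beta-1$ is the positive
integer $(\tau-2)(2-\theta-\bar\theta)<4(\tau-2)$. Hence $\tau>9/4>\sqrt5$, and
the norm is $1$ if $\beta<2$. \qed

\subsection{Dynamical system $\beta x+\alpha\bmod1$}

We write $T=T_\alpha$. The {\sf digit} of $x$ is
$e(x):=\lfloor\beta x+\alpha\rfloor$, and $T1$ is the limit from the left. We
always assume that $\alpha\notin\Q(\beta)$. Since
\begin{equation}\label{coset}
T^n0,\;T^n1\in\frac{\beta^n-1}{\beta-1}\,\alpha+\Z[\beta]\,,
\end{equation}
these points lie in $(0,1)$ for $n\ge1$. Let
$\cL f(x):=\beta^{-1}\sum_{Ty=x}f(y)$.

We use the following facts about piecewise expanding maps \cite{LY}, \cite{HK},
\cite{Ke}. Some power of $T$ has finitely many ergodic absolutely continuous
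invariant measures, all mixing, which $T$ permutes in cycles. We call them
{\sf components}. Their supports are finite unions of intervals with disjoint
interiors, and each density is bounded below on its support. We say that $\alpha$
is {\sf full} if there is a single component and its support is $[0,1]$. In that
case its density $h$ satisfies $h\ge c$, and for some $\kappa<1$
\begin{equation}\label{gap}
\Big\|\cL^nf-h\int f\Big\|_{BV}\le C\kappa^n\|f\|_{BV}\,.
\end{equation}
The support of $h$ was studied in detail by Hofbauer \cite{Ho}; we need only the
following.

\begin{lem}\label{full}
If $\alpha$ is not full, then $\beta<2$ and
$\alpha':=1-\beta(1-\alpha)/(\beta-1)$ is full. Moreover $T_\alpha$ has matching
if and only if $T_{\alpha'}$ has.
\end{lem}

\prf Let $\beta>2$. An interval of length at most $1/\beta$ is cut at most once by
$T$, so its image has a piece $\beta/2$ times longer. Hence every interval
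produces a piece longer than $1/\beta$, which is mapped onto $[0,1)$. Thus
$\alpha$ is full.

Let $\beta<2$, and view $T$ as a map of the circle which is discontinuous only at
$0$. Call an arc {\sf wide} if its length, counted with multiplicity, exceeds $1$,
or if $0$ is interior to it and to the images of both its halves. An arc which is
not wide produces in one or two steps an arc longer by a factor at least
$\min\{\beta,(\beta^{-1}+\beta^{-2})^{-1}\}>1$. So every arc produces a wide arc.

Take a longest arc $A$ in the supports of a cycle of components. It is the whole
circle or it is wide. In both cases $0$ is interior to $A$ and $T(A)$ overlaps
$A$. Hence there is only one component, and $T(A)\subset A$. Suppose that
$A=[-a,b]$ is not the circle. On $A$ the map is $\beta y-a_1$ for $y>0$ and
$\beta y+b_1$ for $y<0$, with $a_1=1-\alpha$ and $a_1+b_1=\beta-1$. The subarc
$[-a_1,b_1]$ is invariant, so it is the support. After rescaling it to $[0,1]$,
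the map becomes $T_{\alpha'}$, and $T0$, $T1$ become $0$, $1$. \qed

From now on until section \ref{s6}, $\alpha$ is fixed and full.

\subsection{Segments}

\begin{defn}
A {\sf segment} $S=(J,d)$ consists of an interval $J$ and a number $d$ with
$J,J+d\subset[0,1]$. Its {\sf length} is $|J|$. We identify it with
$\{(x,x+d):x\in J\}$, and write $\Lambda_d$ for the longest segment with
difference $d$.
\end{defn}

Let $x$ be uniformly distributed on $J$, and set $x_n:=T^nx$, $x'_n:=T^n(x+d)$
and $d_n:=x_n'-x_n$. Let $\cF_n$ be generated by the first $n$ digits of $x$ and
of $x+d$. Its atoms are intervals, and $T^n$ maps the atom of $x$ affinely onto an
interval $J_n$. The segments $S_n:=(J_n,d_n)$ form a Markov chain, whose values
are the {\sf descendants} of $S$. We use the same notation for one point ($d=0$)
and for three points moving together.

\begin{lem}\label{growth}
For one, two or three points, $\E\,|J_n|^{-1}\le C(1+\kappa^n|J|^{-1})$, where
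$\kappa<1$.
\end{lem}

\prf $T^m$ has finitely many discontinuities, so $\cF_m$ has at most $4+C_m|J|$
atoms. Each atom contributes $\beta^{-m}|J|^{-1}$ to $\E\,|J_m|^{-1}$. Choose $m$
with $4\beta^{-m}\le1/2$, and iterate. \qed

We fix a small $\delta>0$, call a segment {\sf long} if $|J|\ge\delta$, and put
$\lambda(J):=1+\log(1/|J|)$. Lemma \ref{growth} has the following consequences
for $n\ge C\lambda(J)$, which we use without further comment. The probability that
$x_n$ is within $\eta$ of an endpoint of $J_n$ is at most $C\eta$, and so is
$\P(|J_n|<\eta)$. The segment $S_n$ is long with probability at least $1/2$. The
waiting time from $n$ until the segment is long has a uniform exponential tail.

A number $\gamma$ is a {\sf return vector} of $J$ if, for some $n$, we have
$T^nx=T^n(x+\gamma)$ on an interval $I$ with $I,I+\gamma\subset J$. Return vectors
belong to $\Z[\beta]$.

\begin{lem}\label{return}
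The return vectors of any interval generate the additive group $\Z[\beta]$.
\end{lem}

\prf We first show that every interval has a return vector which is a unit, using
the proof of Lemma \ref{full}. If $\beta>2$, a piece longer than $1/\beta$ gives a
power of $\beta$. If $\beta<2$, so does an arc longer than $1$. Any other wide arc
contains points $-p<0<q$ which are both mapped to $0$, with $p+q<1$. Then
$\beta(p+q)=\beta-1$, and we get a power of $\beta$ times the unit $\beta-1$.

Now take one point uniformly distributed on $J$, and $n$ large. Each of
$x_n,\dots,x_{n+3}$ has density at least $c$, and is within $\eta$ of an endpoint
of its interval with probability at most $C\eta$. For small $\eta$, some interval
$K$ is therefore contained in a value of $J_{n+i}$ for each $i=0,\dots,3$. If
$\gamma$ is a unit return vector of $K$, the numbers $\beta^{-n-i}\gamma$ are
return vectors of $J$. They form a basis of $\Z[\beta]$. \qed

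\subsection{The martingale}

Let $k:=e-\int eh$, and let $\E_I$ denote the average over an interval $I$. We set
$$
\xi_n(x):=\sum_{j<n}\theta^{-j-1}k(T^jx)\,,\qquad\chi(I):=\lim_n\E_I\,\xi_n\,.
$$
By \eqref{gap} the limit exists and $|\chi(I)|\le C\lambda(I)$. Hence
$\chi([a,b])=(\Phi(b)-\Phi(a))/(b-a)$ for a continuous function $\Phi$. If the
first $n$ digits are constant on $I$, then $\chi(I)=\xi_n+\theta^{-n}\chi(T^nI)$.
For a segment put $\chi(S):=\chi(J)-\chi(J+d)$ and
$$
X_n:=\xi_n(x)-\xi_n(x+d)\,,\qquad M_n:=X_n+\theta^{-n}\chi(S_n)\,.
$$
If $A$ is the atom of $x$, then $M_n=\chi(A)-\chi(A+d)$. Since $|A|\chi(A)$ is
additive in $A$, the sequence $M_n$ is a martingale. If $d\in\Q(\beta)$, then
conjugating the relation $d_{n+1}=\beta d_n+e(x_n)-e(x'_n)$ gives
\begin{equation}\label{walk}
\theta^{-n}z(d_n)=z(d)+X_n\,.
\end{equation}

\begin{lem}\label{moments}
1) For any segment and $p\ge2$, the $L^p$ norms of $\max_{j\le n}|X_j|$ and of
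$\max_{j\le n}|M_j-M_0|$ are at most $C(\sqrt n+\lambda(J))$.\\
2) There is $D\ge0$ such that, with $\lambda=\lambda(I)$,
$$
|\E_I\xi_n|\le C\lambda\,,\qquad
|\E_I\xi_n^2|+\big|\E_I|\xi_n|^2-Dn\big|\le C(\lambda^2+\lambda\sqrt{Dn})\,.
$$
\end{lem}

\prf 1) For $n\ge C\lambda(J)$ all moments of $\chi(S_n)$ are bounded, and so are
those of $M_{n+1}-M_n$. Apply the inequalities of Burkholder and Doob.
2) Discard the first $C\lambda$ terms of $\xi_n$. The density is then bounded in
$BV$, and \eqref{gap} gives
$\E\,k(x_j)k(x_{j+m})=c_m+O(\kappa^{j+m})$ with $c_m=O(\kappa^m)$. Sum over $j$ and
$m$, using that the partial sums of $\theta^{-2j}$ are bounded. \qed

\begin{defn}
$S$ is a {\sf lattice segment} if $d\in\Z[\beta]$ and $|w(d)|\le W$. Its
{\sf radius} is $|z(d)|$. It is {\sf good} if $|J|\ge|z(d)|^{-20}$.
\end{defn}

Descendants of lattice segments are lattice segments. For any $d\in\Z[\beta]$ we
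have $|w(d_n)|\le W_0+1$ after a time depending only on $w(d)$. The radius changes
by at most $C$ at each step.

\section{The walk $z(d_n)$}\label{s3}

\subsection{Ellipticity}

The martingale can stand still for a long time, for instance when $d$ is tiny. We
show that this happens only near finitely many values of $d$. The argument is
related to Moss\'e's proof of recognizability for substitutions \cite{Mo}. Let
$\Delta_af(y):=f(y+a)-f(y)$.

\begin{lem}\label{third}
Let $\delta'>0$. For every small $\eta$ there is $c_1>0$ with the following
property. If $|u|=1$, $a\in[\eta/\beta,\eta]$ and $K\subset[0,1]$ is an interval of
length $\delta'$, then $|\Delta_a^3\re(\bar u\Phi)(y)|\ge c_1a$ for some $y$ with
$[y,y+3a]\subset K$.
\end{lem}

\prf Suppose that $\re(\bar u\Phi)$ is a polynomial of degree at most two on some
interval. For a return vector $\gamma$ of this interval, \eqref{walk} gives
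$\chi(I+\gamma)-\chi(I)=z(\gamma)$ for a suitable $I$. Hence
$\re(\bar uz(\gamma))$ is a fixed multiple of $\gamma$. By Lemma \ref{return} this
holds for all $\gamma\in\Z[\beta]$. Taking $\gamma=\beta^{-n}$ we get
$\re(\bar u\theta^{-n})\to0$, which is false.

If the third difference vanished identically on $K$ for a sequence of triples
$(u,K,a)$ with $a\to0$, a limit would give such a polynomial. So it does not
vanish identically when $a$ is small, and compactness gives $c_1$. \qed

\begin{pro}\label{ell}
There is a finite set $\cQ\subset\Q(\beta)$, containing $0$, with the following
property. If $|J|\ge\delta/2$, $d\notin\cQ$ and $|u|=1$, then
$$
\var\re(\bar uM_n)\ge c\quad\text{for}\quad n\ge\log_\beta\frac1{\dist(d,\cQ)}+C\,.
$$
\end{pro}

\prf Choose $\delta'$ so that, for three points started on an interval of length
$\delta/2$ or more, $\P(|J_m|\ge\delta')\ge3/4$ for all $m\ge0$. Let $\eta$ be
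small and let $c_1$ be given by Lemma \ref{third}. Say that $(J,d)$
{\sf oscillates in the direction $u$} if $J$ contains two intervals $I$, of length
at least $\eta/\beta$, for which the values of $\re\bar u(\chi(I)-\chi(I+d))$
differ by at least $c_1/3$.

Each such interval is a union of atoms of $\cF_n$ and of two pieces of length at
most $\beta^{-n}$. So oscillation implies $\var\re(\bar uM_n)\ge c$ for a fixed
$n$. Martingale increments are orthogonal. Hence it suffices to find a time
$n\le\log_\beta(1/\dist(d,\cQ))+C$ at which $S_n$ oscillates in the direction
$\theta^nu$ with probability at least $c$.

Choose a long descendant $(J^n,d^n)$ at each time $n\ge C$, and let $\eta_1$ be
much smaller than $c_1/\log(1/\eta)$. By the pigeonhole principle there are
$n<n'\le C$ such that
$$
|J^n\cap J^{n'}|\ge\delta/2\,,\qquad|d^n-d^{n'}|\le\eta\,,\qquad
|\theta^n-\theta^{n'}|\le\eta_1\,.
$$
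Both descendants have probability at least $c$. We have
$d^{n'}-d^n=(\beta^{n'}-\beta^n)d-v$, where $v$ lies in a fixed finite subset of
$\Z[\beta]$. Let $\cQ$ consist of $0$ and all the quotients
$v/(\beta^{n'}-\beta^n)$. Then $|d^{n'}-d^n|\ge c\,\dist(d,\cQ)$. Define $m\ge0$ by
$a:=\beta^m|d^{n'}-d^n|\in(\eta/\beta,\eta]$.

Follow the three points $x$, $x+d^n$, $x+d^{n'}$ for $m$ steps, with $x$ uniform
on $J^n\cap J^{n'}$. By \eqref{gap}, the last two points get different digits with
probability at most $C\eta\le1/4$. So with probability at least $1/2$ they end at
distance $a$, over a common interval of length at least $\delta'$. On that
interval the difference of the two functions $\re\bar u'(\chi(I)-\chi(I+d_m))$,
evaluated on two adjacent intervals of length $a$, changes by
$\pm a^{-1}\Delta_a^3\re(\bar u'\Phi)$. Take $u'=\theta^{n+m}u$ and apply Lemma
\ref{third}. Replacing $u'$ by $\theta^{n'+m}u$ in the second function costs at
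most $C\eta_1\log(1/\eta)\le c_1/3$. Hence one of the two pairs oscillates in its
own direction, with probability at least $1/4$. \qed

\begin{cor}\label{ellcor}
1) $D>0$.\\
2) Let $R$ be large. For lattice segments with $|J|\ge R^{-20}$ and radius in
$[R/2,2R]$, we have $\var\re(\bar uM_b)\ge c$ for all $|u|=1$ and $b\ge C\log R$.
\end{cor}

\prf 1) Take $d\notin\Q(\beta)$. Proposition \ref{ell} applies to all long
descendants, so $M_n$ is unbounded in $L^2$. By Lemma \ref{moments} it would be
bounded if $D=0$.
2) After $C\log R$ steps the segment is long with probability at least $1/2$, and
$\dist(d_n,\cQ)\ge cR^{-2}$ by \eqref{norm}. \qed

\subsection{The maximum principle}

The next lemma is a form of the discrete parabolic Alexandrov--Bakelman--Pucci
estimate; compare \cite{KT} and \cite{DGR}. We prove it because our martingale is
not a Markov chain on a lattice.

\begin{lem}\label{abp}
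Let $(Y_j)_{0\le j\le m}$ be a martingale in $\R^2$ on a finite probability space,
stopped at a time $\tau\le m$, with $Y_0=0$ and $|Y_j|\le\rho$. Suppose that for
$j<\tau$ the conditional expectation of $|p\cdot(Y_{j+1}-Y_j)|$ is at least $a|p|$,
for all $p\in\R^2$. Let $E_j$ be a union of $n_j$ sets of diameter at most $a/4$.
Then
$$
U:=\E\,\#\{j<\tau:Y_j\in E_j\}\quad\text{satisfies}\quad
U^3\le Ca^{-2}\rho^2\sum_jn_j\,.
$$
\end{lem}

\prf For an atom $A$ at time $j$, let $u(A)$ be the conditional expectation of the
number of visits from time $j$ on. Set $m_j(p):=\max_A\,(u(A)-p\cdot Y_j(A))$ and
$P_j:=\{p:m_j(p)>m_{j+1}(p)\}$. By the martingale property, if $p\in P_j$ then a
maximizing atom is a visit, and $m_j(p)-m_{j+1}(p)\le1$. Since $m_0(p)=U$ and
$m_m(p)\le\rho|p|$, every $p$ with $|p|\le U/2\rho$ lies in at least $U/2$ of the
sets $P_j$.

Let $p,p'\in P_j$ have maximizing atoms $A,A'$ with $|Y_j(A)-Y_j(A')|\le a/4$. Let
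$B\subset A$ be an atom at time $j+1$, and $\Delta:=Y_{j+1}(B)-Y_j(A)$. From
$m_{j+1}(p)<m_j(p)$ we get $u(B)-u(A)\le p\cdot\Delta$. From
$m_{j+1}(p')<m_j(p')$ and the maximality of $A$ for $p$ we get
$u(B)-u(A)\le p'\cdot\Delta+|p-p'|a/4$. Average the smaller of the two bounds over
$B$:
$$
-1\le-\frac a2|p-p'|+\frac a4|p-p'|\,.
$$
So $|p-p'|\le4/a$, and $P_j$ has area at most $Cn_ja^{-2}$. Therefore
$U(U/\rho)^2\le Ca^{-2}\sum_jn_j$. \qed

\subsection{Central limit theorem}

In this subsection $\eps>0$ is fixed, $S$ is a good segment of radius $R$, and
$R^\eps\le N\le R^{2-\eps}$. All limits are taken as $R\to\infty$, uniformly in $S$
and $N$. We set $\ell:=\lfloor(\log R)^{1/7}\rfloor$. The next proposition says
that the two orbits behave like independent ones.

\begin{pro}\label{indep}
Let $F(x,x')$ depend on the first $\ell$ digits of $x$ and $x'$, with
$|F|\le C\ell$. Suppose that its average over each rectangle with sides at least
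$\exp(-\ell^{1/4})$ has modulus at most $\eta$. Then for $|\zeta|=1$
$$
\E\,\Big|\frac\ell N\sum_{j<N/\ell}\zeta^jF(x_{j\ell},x'_{j\ell})\Big|\le\eta+o(1)\,.
$$
\end{pro}

\prf {\sf Step 1.} Put $L:=\ell^6$ and $q:=\exp(-\ell^{1/5})$. Let $E$ be the set
of $(x,x')\in[0,1]^2$ with
$$
\Big|\ell^{-5}\sum_{j<\ell^5}\zeta^jF(T^{j\ell}x,T^{j\ell}x')\Big|>\eta+1/\ell\,.
$$
Let $(x,x')$ be uniform on the square. Given the first $j\ell$ digits, its image is
uniform on a rectangle. All these rectangles have sides at least
$\exp(-\ell^{1/4})$, except with probability $C\ell^5\exp(-\ell^{1/4})$. By Azuma's
inequality the sum differs from the sum of its conditional means by at most
$\ell^4$, except with probability $Ce^{-c\ell}$. Hence $|E|\le q^4$.

The set $E$ is a union of products of $L$-cylinders, and by Lemma \ref{growth}
there are at most $C\beta^L$ such cylinders. So the squares of the grid of mesh
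$\beta^{-2L}$ which meet $E$ have total area at most $2q^4$. Counting them along
diagonals, we get a union $B$ of grid intervals, with $|B|\le q$, such that
$\Lambda_d\cap E$ has length at most $q^2$ for $d\notin B$. For $n\ge C\log R$,
\begin{equation}\label{notB}
\P\big((x_n,x_n')\in E,\;d_n\notin B\big)\le\P(|J_n|<q)+q\le Cq\,.
\end{equation}

\noindent{\sf Step 2.} Let $b:=\lceil C\log R\rceil$ as in Corollary \ref{ellcor}.
Let $\tau$ be the first $j$ such that $jb\ge N$, or $|J_{jb}|<R^{-20}$, or
$|M_{jb}-M_0|>\sqrt N\log R$. By Lemma \ref{moments},
$\P(\tau b<N)\le C(\log R)^{-2}$.

Set the increment $M_{(j+1)b}-M_{jb}$ equal to zero when $|J_{(j+1)b}|<R^{-20}$, an
event of conditional probability $O(R^{-20})$, and subtract its conditional mean.
This defines a martingale $Y_j$ with increments $O(\log R)$, which is within $O(1)$
of $M_{jb}-M_0$ for $j<\tau$. By Corollary \ref{ellcor} it satisfies the hypotheses
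of Lemma \ref{abp}, with $a=c/\log R$ and $\rho=2\sqrt N\log R$.

Suppose that $j<\tau$ and $d_n\in B$ for some $n\in[jb,(j+1)b)$. By \eqref{walk},
$z(d)+Y_j$ is within $C\log R$ of $\theta^{-n}z(d_n)$. By Lemma \ref{arith} this
confines $Y_j$ to a set $E_j$ with $n_j\le(\log R)^Cq\rho^2$. Lemma \ref{abp} gives
$$
\E\,\#\{n<\tau b:d_n\in B\}\le(\log R)^Cq^{1/3}N\,.
$$

\noindent{\sf Step 3.} Cut the sum of the proposition into windows of duration $L$.
A window which starts outside $E$ has an average of modulus at most $\eta+1/\ell$,
and any window has an average $O(\ell)$. By \eqref{notB} and Step 2, the expected
proportion of windows starting in $E$ is $o(1/\ell)$. \qed

\begin{cor}\label{equi}
If $B$ is a fixed finite union of intervals, then
$N^{-1}\sum_{n<N}\P(d_n\in B)\le C|B|+o(1)$.
\end{cor}

\prf Cover $\{(x,x'):x'-x\in B\}$ by a union $E$ of products of $r$-cylinders with
$|E|\le2|B|$. Apply Proposition \ref{indep} to
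$F=\ell^{-1}\sum_{j<\ell-r}1_E(T^jx,T^jx')$, using \eqref{gap}. \qed

\begin{thm}\label{clt}
$X_N/\sqrt N$ converges in law, with all its moments, to the rotation invariant
Gaussian variable on $\C$ with second absolute moment $2D$.
\end{thm}

\prf Let $G:=\xi_\ell(x)-\xi_\ell(x')$. By Lemma \ref{moments}, Proposition
\ref{indep} applies to $G^2/\ell$ and to $|G|^2/\ell-2D$, with $\eta=o(1)$. For
$j\ell\ge C\log R$ the increment $\Delta_j:=M_{(j+1)\ell}-M_{j\ell}$ equals
$\theta^{-j\ell}G(x_{j\ell},x'_{j\ell})$ up to a term bounded in $L^2$. The earlier
increments are negligible. Hence $N^{-1}\sum\Delta_j^2\to0$ and
$N^{-1}\sum|\Delta_j|^2\to2D$ in $L^1$. Also $\max_j|\Delta_j|/\sqrt N\to0$ in
$L^2$, by Lemma \ref{moments}. The martingale central limit theorem
\cite[Theorem 3.2]{HH} gives convergence in law. Lemma \ref{moments} gives
convergence of the moments. \qed

With $z=z(d)$ we set
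$$
a(S):=\frac{\bar z}{z}\,\frac{\E X_N^2}N\,,\qquad b(S):=\frac{\E|X_N|^2}N\,.
$$
Thus $a(S)\to0$ and $b(S)\to2D$. An {\sf $N$-step} consists of $N$ iterations,
followed by further iterations until the segment is long.

\begin{lem}\label{taylor}
Let $S$ be a long lattice segment of large radius $r$, and
$r\le N\le r^{2-\eps}$. Let $X$ be the value of $X_n$ and $r'$ the radius at the end
of an $N$-step. Then $\P(|X|>r/2)\le r^{-10}$. If $r^i|g^{(i)}|\le G$ on
$[r/2,3r/2]$ for $0\le i\le3$, then $\E[g(r');|X|\le r/2]-g(r)$ equals
$$
\frac N4\Big[\Big(g''+\frac{g'}r\Big)b(S)+\Big(g''-\frac{g'}r\Big)\re a(S)\Big]
+O\Big(\frac Gr+\frac{GN^{3/2}}{r^3}\Big)\,,
$$
where the derivatives are taken at $r$.
\end{lem}

\prf We have $r'=|z+X|$. Optional stopping gives $\E X=O(1)$, and $X-X_N$ has
bounded moments. Apply Taylor's formula and Lemma \ref{moments}. \qed

\section{Separated segments}\label{s4}

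In this section and the next one we assume that
\begin{equation}\label{hyp}
\text{the orbit of $1$ is dense and $T$ does not have matching.}
\end{equation}
By \eqref{coset} the points $T^n0$ and $T^n1$, $n\ge1$, are then all distinct. Let
$\cC$ be the set of these points, together with $0$ and $1$. By \eqref{parry}, $h$
is continuous outside $\cC$ and has a jump at each $T^n1$.

\begin{defn}
A segment is {\sf separated} if none of its descendants has $d_n=0$.
\end{defn}

Subsegments and descendants of a separated segment are separated. Our aim is to
show that long separated lattice segments have bounded radius.

\subsection{Clusters of orbits}

For $\gamma\in\Z[\beta]$ with $|w(\gamma)|\le W$, let $O_\gamma$ be the set of
$x\in(0,1)$ such that $x+\gamma\in(0,1)$ and $T^nx=T^n(x+\gamma)$ for some $n$. The
use of a maximal cluster in the next proof comes from Schief's work on the open set
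condition \cite{Sc}.

\begin{lem}\label{cluster}
$\sum_\gamma|O_\gamma|=\infty$.
\end{lem}

\prf Let $F_x(y):=y/\beta-e(x)$ and $F^n_x:=F_{T^{n-1}x}\circ\cdots\circ F_x$. These
maps send $[-W_0,W_0]$ into itself. If $T^nx=T^n(x+\gamma)$, then
\begin{equation}\label{offset}
F^n_{x+\gamma}(y)=F^n_x(y-w(\gamma))\,.
\end{equation}
For $x\notin\cC$ let $\nu_x$ be the limit of the measures
$\beta^{-n}\sum_{T^nx'=x}h(x')\delta_{F^n_{x'}(0)}$. The convergence is uniform in
$x$ on each Lipschitz function $\psi$. So $x\mapsto\nu_x(\psi)$ is continuous
outside $\cC$. The mass of $\nu_x$ is $h(x)$, and
\begin{equation}\label{self}
\nu_x=\beta^{-n}\sum_{T^nx'=x}(F^n_{x'})_*\nu_{x'}\,.
\end{equation}
Let $(x_n)_{n\in\Z}$ be the stationary two-sided orbit, and
$y_0:=\lim_nF^n_{x_{-n}}(0)$. The law of $(x_0,y_0)$ is $\nu:=\nu_x(dy)\,dx$. It is
invariant and ergodic for $F(x,y):=(Tx,F_xy)$.

Suppose that the series converges. By \eqref{offset}, two terms of \eqref{self}
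come within $\beta^{-n}$ of each other only if their offset $\gamma$ satisfies
$|w(\gamma)|\le2W_0+1$. Therefore
$$
\int(\nu_x\times\nu_x)\{|y-y'|\le\beta^{-n}\}\,dx\le C\beta^{-n}\sum_\gamma|O_\gamma|\,.
$$
By Fatou's lemma and \cite[Theorem 2.12]{Ma}, $\nu$ has a density $g$. Each branch
of $F$ preserves area, so $g\circ F\ge g$. By ergodicity $g$ is $\nu$-almost
everywhere equal to a constant $g_0$. In particular $g$ is bounded.

Let $\Gamma(x):=\{\gamma:x\in O_\gamma\}$. For large $n$, any finite subset of
$\Gamma(x)$ gives terms of $\nu_{T^nx}$, each of mass at least $c\beta^{-n}$, in one
interval of length $C\beta^{-n}$. So $\#\Gamma(x)$ is essentially bounded. Choose a
set $\Gamma$ realizing the essential maximum, and an open interval $I$ on which all
points $x+\gamma$, $\gamma\in\Gamma$, lie in $(0,1)$ and have merged with $x$ by a
time $n_0$. Then $\Gamma(x)=\Gamma$ for almost every $x\in I$.

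Let $\psi$ be Lipschitz, equal to $1$ on $[-W_0,W_0]$ and to $0$ outside
$[-W_0-1,W_0+1]$. By \eqref{offset} and \eqref{self}, for almost every $x\in I$ and
all $n\ge n_0$,
$$
\Psi(x):=\sum_{\gamma\in\Gamma}\int\psi(y-w(\gamma))\,\nu_{x+\gamma}(dy)
=\beta^n\int\psi\circ(F^n_x)^{-1}\,d\nu_{T^nx}\,.
$$
Take $x=x_{-n}$. By Lebesgue's differentiation theorem at $y_0$, almost surely
$\Psi(x_{-n})\to g_0\int\psi$ along the times with $x_{-n}\in I$. All the $x_{-n}$
have the same law, so $\Psi$ is constant almost everywhere on $I$.

By \eqref{hyp}, $I$ contains a point $x=T^n1$ with $n\ge1$. The term $\gamma=0$ of
$\Psi$ is $h$, which jumps at $x$. So another term is discontinuous there, and
$x+\gamma\in\cC$ for some non-zero $\gamma\in\Gamma$. By \eqref{coset},
$x+\gamma=T^n0$. But $x$ and $x+\gamma$ merge, contrary to \eqref{hyp}. \qed

\subsection{Confluence}

Two segments are {\sf confluent} if, for some $n$, their images under
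$(T\times T)^n$ have a segment in common. The first half of the next proof is an
entropy argument of the kind used in \cite{BDKY}.

\begin{lem}\label{conf}
For almost every $d$, any two segments with differences in $d+\Z[\beta]$ are
confluent.
\end{lem}

\prf Call a segment {\sf pure} if any two of its subsegments are confluent. Two
segments which are confluent with the same pure segment are confluent. Likewise the
union of two overlapping pure segments is pure.

\medskip\noindent{\sf Step 1.} Consider one point, uniform on $[0,1]$. We claim that
each $x^*\in(0,1)$ has a neighbourhood $U$ with $\P(J_n\supset U)\ge c$ for all large
$n$. The point $x^*$ is not in both orbits; say it is not in the orbit of $0$. Let
$K$ be an interval of a grid of mesh at most $\delta/2$. By \eqref{gap}, for large
$m$ at least two pieces of $T^mK$ contain a right neighbourhood of $x^*$. Left
endpoints of pieces belong to the orbit of $0$, with at most one exception. So $x^*$
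is interior to some piece. Choose $m$ and $U$ common to all $K$. The claim follows,
because $J_{n-m}$ contains some $K$ with probability at least $1/2$.

\medskip\noindent{\sf Step 2.} We show that $\Lambda_d$ is pure for almost every $d$.
If $\Lambda_d$ is not pure, one of its interior points has no pure neighbourhood.
Suppose that this happens for a set of $d$ of positive measure. Restricting to
rational endpoints, we find intervals $U,U'$ as in Step 1, intervals $I,I'$, and a
set $B$ of positive measure, with the following property: for $d\in B$ the segments
$(I,d)$ and $(I',d)$ lie in $U\times U'$ and are not confluent.

Let $(x,x')$ be uniform on the square, and start the chain at $\Lambda_{x'-x}$. By
Step 1, for all large $j$ the following event has probability at least $c$:
$d_j\in B$ and $J_j\supset I\cup I'$. Fix $r$ such that $\beta^{-r}$ is much smaller
than $|I|$ and $|I'|$. On this event, with conditional probability at least $c$ the
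next $r$ digits reveal that $x_j\in I$, and similarly for $I'$. For $n\ge j+r$ the
two cases lead to disjoint sets of values of $S_n$. So the conditional mutual
information between these digits and $S_n$ is at least $c$. By the chain rule, the
entropy of $S_n$ given $d_0$ is at least $cn$ for large $n$.

On the other hand, $d_n-\beta^nd_0$ is an element of $\Z[\beta]$ in a given interval
of length $2$, with $w=O(1)$ and $z=O(n)$. It has $O(n^2)$ possible values. Each
endpoint of $J_n$ is $T^i0$ or $T^i1$ with $i\le n$, or such a point minus $d_n$.
Hence the entropy is $O(\log n)$, a contradiction.

\medskip\noindent{\sf Step 3.} For almost every $d$, all $\Lambda_{d'}$ with
$d'\in d+\Z[\beta]$ are pure, and confluence is an equivalence relation among them.
Let $d^*\in(-1,1)$. Choose a very short interval $K\subset(0,1)$ such that
$K-d'\subset(0,1)$ for all $d'$ near $d^*$. If $\gamma$ is a return vector of $K$,
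then $(y-d',y)$ and $(y-d',y+\gamma)$ merge for an interval of values of $y$. So
$\Lambda_{d'}$ and $\Lambda_{d'+\gamma}$ are confluent. By Lemma \ref{return}, any
two points of the coset close to $d^*$ differ by a sum of such $\gamma$. The terms
can be ordered so that the partial sums stay near $d^*$. Thus the equivalence class
is locally constant. The coset is dense and $(-1,1)$ is connected, so there is only
one class. \qed

\subsection{Separated segments of large radius}

For a lattice segment put $Z(S):=z(d)+\chi(S)$.

\begin{lem}\label{steer}
There are $c,K,\delta'>0$ with the following property. Let $S$ be a long lattice
segment with $d\notin\cQ$, and let $|u|=1$. Then some subsegment of $S$ has a long
descendant $\tilde S$, at a time $m\ge1$, such that
$$
Y:=\theta^{-m}Z(\tilde S)-Z(S)\quad\text{satisfies}\quad|Y|\le K\,,\quad
\re(\bar uY)\ge c\,.
$$
Moreover, at each time $j\le m$, $S$ has a descendant of length at least $\delta'$
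with $|X_j|\le K$.
\end{lem}

\prf Consider a segment of length at least $\delta/2$ and a time $n$ such that
\begin{equation}\label{two}
\var\re(\bar uM_n)\ge c\,,\qquad\max_{j\le n}\E|X_j|^4\le C\,.
\end{equation}
Stop at the first time after $n$ at which the segment is long. The increment of $M$
has mean zero, bounded fourth moment, and variance at least $c$ in the direction
$u$. So the conclusion holds for this segment, with constants depending only on
those in \eqref{two}. The last assertion follows from \eqref{two} and Lemma
\ref{growth}.

If the lemma is false, there are counterexamples $(J^i,d^i)$ with
$c=\delta'=1/K=1/i$. We may assume that they converge to a segment $(J,d)$.

Suppose first that some descendant of $(J,d)$, possibly $(J,d)$ itself, is longer
than $\delta/2$ and has $d_n\notin\cQ$. This persists under small perturbations. By
Proposition \ref{ell}, \eqref{two} holds for large $i$ with a fixed $n$, a
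contradiction.

Otherwise $d\in\cQ$, and $d_n\in\cQ$ whenever the descendant is long. By
\eqref{walk}, $\xi_j(x)-\xi_j(x+d)$ is bounded at those times, so its moments are
bounded uniformly in $j$. Replace $J^i$ by $J^i\cap J$, which changes $Z$ by $o(1)$.
Take $n=\log_\beta(1/|d^i-d|)+C$ as in Proposition \ref{ell}. The points $x+d$ and
$x+d^i$ get different digits before time $n-t$ with probability at most
$C\beta^{-t}$. So $\xi_j(x+d)-\xi_j(x+d^i)$ has bounded moments for $j\le n$. Again
\eqref{two} holds uniformly in $i$, a contradiction. \qed

\begin{thm}\label{access}
Assume \eqref{hyp}. There is $R_0$ such that no lattice segment of length at least
$\delta/2$ and radius at least $R_0$ is separated.
\end{thm}

\prf Otherwise there is a long separated lattice segment $S$ of very large radius.
We first show that separated segments then occur everywhere.

Let $Z^*$ lie on the ray through $Z(S)$, with $|Z^*|\ge|Z(S)|$. Apply Lemma
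\ref{steer} repeatedly. At total time $n$, choose the direction so that
$\theta^{-n}Z$ moves towards $Z^*$. The distance $t$ to $Z^*$ becomes at most
$(t^2-2ct+K^2)^{1/2}$. So it decreases until it is $O(1)$, and then remains $O(1)$.
The radius stays large, so that $d\notin\cQ$ throughout. By the last assertion of
the lemma, for every large $n$ there is a separated segment of length at least
$\delta'$ with $z(d)=\theta^nZ^*+O(1)$. The powers of $\theta$ are dense in the
circle. Hence {\it every point of $\C$ of large modulus is within $O(1)$ of $z(d)$
for some separated lattice segment of length at least $\delta'$}.

Consider the finitely many triples $(I,I',\gamma)$, where $I,I'$ belong to a fixed
grid of mesh at most $\min(\delta,\delta')/2$, and $\gamma\in\Z[\beta]$ has
$|\gamma|\le2$, $|w(\gamma)|\le2W$ and $z(\gamma)=O(1)$. Confluence of $(I,d)$ and
$(I',d+\gamma)$ is an open condition on $d$. By Lemma \ref{conf} and compactness,
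there is a finite union of intervals $B$, of arbitrarily small measure, with the
following property. If $d\notin B$ and both pairs are segments, then they are
confluent within a bounded time, along a subinterval of $I$ of length at least $c$.

Let $p(S)$ be the probability that $d_n=0$ for some $n$. Let $S$ be any good segment
of large radius $R$. By Corollary \ref{equi} there is a time $n$, with
$C\log R\le n\le\sqrt R$, at which $S_n$ is long and $d_n\notin B$ with probability
at least $1/4$. Such an $S_n$ is confluent, uniformly, with a separated segment. So
a bounded time later the descendant is separated with probability at least $c$. It
follows that
$$
p(S)\le(1-c)\sup p(S')+CR^{-20}\,,
$$
where $S'$ runs over the good segments with radius within $C\sqrt R$ of $R$.
Iterating $c\sqrt R$ times gives $p(S)\le CR^{-10}$.

By \eqref{norm}, $\Lambda_\gamma$ is good when $|z(\gamma)|$ is large. There are
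$O(R^2)$ such $\gamma$ with $|z(\gamma)|\le R$. Hence $\sum|O_\gamma|<\infty$, which
contradicts Lemma \ref{cluster}. \qed

\section{Recurrence}\label{s5}

We still assume \eqref{hyp}. Theorem \ref{clt} gives $a(S)\to0$, which is not enough
for recurrence in the plane. We show that $a(S)$ depends essentially only on the
radius, and then that its sum over scales grows very slowly. We fix
$\eps:=1/(20B_0)$, with $B_0$ from Lemma \ref{arith}. For large $R$ we set
\begin{equation}\label{scales}
N:=\lfloor R^{2-2\eps}\rfloor\,,\qquad\rho:=R^{1-2\eps}\,,\qquad
\rho':=R^{1-\eps/2}\,.
\end{equation}

\subsection{Coupling}

\begin{lem}\label{hit}
For a long lattice segment of large radius $r$, we have $\P(d_n=0)\ge c/r$ when
$n\ge r^5$.
\end{lem}

\prf At radius $t$ make a $\lfloor t^{3/2}\rfloor$-step, and kill the process if
$|X|>t/2$. By Lemma \ref{taylor} and Theorem \ref{clt}, the function $1/t$, set equal
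to $0$ after killing, increases in the mean by at least $ct^{-3/2}$ when
$t\ge R_1$. We may take $R_1\ge2R_0$. Stop when $t<R_1$ or $t\ge2r$. By optional
stopping the first case has probability at least $c/r$. The expected number of steps
is $O(r^{3/2})$, so the expected time is $O(r^3)$.

In the first case the radius lies in $[R_0,R_1]$. So the segment contains one of
finitely many segments $(I,d)$ with $I$ in a fixed grid and $|I|\ge\delta/2$. By
Theorem \ref{access} none of them is separated. Hence $d_n=0$ a bounded time later
with probability at least $c$. Markov's inequality for the time concludes the
proof. \qed

\begin{pro}\label{couple}
Let $S$ and $\tilde S$ be good segments with radii in $[R/2,2R^{1+\eps}]$ and
$|z(d)-z(\tilde d)|\le C\rho$. Then the laws of $d_N$ and $\tilde d_N$ are within
$CR^{-\eps/2}$ in total variation.
\end{pro}

\prf Call a lattice segment a {\sf cell} if $J$ belongs to the grid of mesh
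$R^{-10}$. After $C\log R$ or more steps, the law of $(x_n,x_n')$ is a mixture of
uniform laws on cells, up to a mass $CR^{-10}$ which we discard. We couple the two
processes in rounds, from cells to cells, after a preliminary round of $C\log R$
steps. We give up if a radius leaves $[R/4,4R^{1+\eps}]$. By Lemma \ref{moments} the
total probability lost in these two ways before time $N$ is $O(R^{-1})$. Let $r$ be
the current value of $|z(d)-z(\tilde d)|$, and let $r_0:=R^{1/100}$.

\medskip\noindent{\sf Rounds with $r>r_0$.} The round lasts $n=\lceil K^2r^2\rceil$
steps, where $K$ is a large constant. Use the transport distance for the metric
$|z-\tilde z|^{1/2}$. By Theorem \ref{clt} each of the two laws is within
$o(n^{1/4})$ of a Gaussian law. These Gaussian laws have the same covariance and
their means are at distance $r$, so they are within $C(r/\sqrt n)n^{1/4}$ of each
other. For $K$ large we can therefore couple so that the new distance $r'$
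satisfies $\E\sqrt{r'}\le\sqrt r/2$.

\medskip\noindent{\sf Rounds with $r\le r_0$.} The round lasts $\lceil r_0^6\rceil$
steps. We claim that the two laws of $(x_n,x'_n)$ at its end have a common part of
mass at least $c/r_0$.

First run the processes independently for $\lceil r_0^2\rceil$ steps. By Theorem
\ref{clt}, with probability at least $c$ both segments are good and their distance
lies in $[2r_0,3r_0]$. After $C\log R$ more steps, each first coordinate has density
at least $c$, and is within $\eta$ of an endpoint of its interval with probability at
most $C\eta$. Fix $\eta$ small. For more than half of the intervals $I$ of the grid
of mesh $\eta$, the descendants whose interval contains $I$ give $I$ a mass at least
$c\eta$. Some $I$ has this property for both processes.

So with probability at least $c$ we can make the first coordinates equal and uniform
on $I$. The two second coordinates then form a lattice segment of length $\eta$, with
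radius in $[r_0,4r_0]$. By Lemma \ref{hit} they merge before the end of the round
with probability at least $c/r_0$. This proves the claim. We couple so that the cells
coincide with probability at least $c/r_0$, and from then on we keep the processes
together.

\medskip
Let $n_i$ be the prescribed durations of the rounds before success, including a last
one which would go beyond time $N$. A run of rounds of the first kind, started at
distance $r$, contributes at most $C\sqrt r$ to $\E\sum n_i^{1/4}$. The expected number
of rounds of the second kind is $O(r_0)$, and each leaves a distance $O(r_0^6)$. Hence
$\E\sum n_i^{1/4}\le C(\sqrt\rho+r_0^4)\le C\sqrt\rho$. Running out of time requires
$\sum n_i^{1/4}>N^{1/4}$, which has probability at most
$C(\rho^2/N)^{1/4}\le CR^{-\eps/2}$. \qed

\begin{cor}\label{radial}
Let $r\in[R,R^{1+\eps}]$. If $S$ and $\tilde S$ are good and their radii are within
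$\rho$ of $r$, then $|a(S)-a(\tilde S)|\le CR^{-\eps/4}$.
\end{cor}

\prf By Lemma \ref{arith} there is $q\in[R^{1/10},R^{1/5}]$ with
$|\theta^qz(d)-z(\tilde d)|\le C\rho$. With probability $1-O(R^{-10})$ the segment
$S_q$ is good, and $z(d_q)=\theta^qz(d)+O(q)$. By Proposition \ref{couple} and
\eqref{walk}, we can couple so that $\theta^qX_N=\tilde X_N+O(\rho)$, except with
probability $CR^{-\eps/2}$. The fourth moments are $O(N^2)$, so
$|\theta^{2q}\E X_N^2-\E\tilde X_N^2|\le CNR^{-\eps/4}$. Finally, $\theta^q$ takes the
argument of $z(d)$ to that of $z(\tilde d)$, up to $O(\rho/R)$. \qed

\subsection{Sum of the bias over scales}

The numbers $a(\Lambda_\gamma)$ are essentially the covariances of a stationary random
field, so they come from a finite spectral measure. Each frequency creates a bias only
at the scale of its wavelength. This is the mechanism behind the $L^2$ bounds for
singular integrals and their transference to flows \cite{Co}. Let
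$\omega(t):=t^2(1+t)^{-5/2}$.

\begin{pro}\label{spec}
There are positive measures $m_R$ on $[0,1/\rho']$, whose total mass tends to $0$ as
$R\to\infty$, such that every good segment of radius $r\in[R,R^{1+\eps}]$ satisfies
$$
|a(S)|\le\int\omega(rt)\,m_R(dt)+CR^{-\eps/4}\,.
$$
\end{pro}

\prf Extend $\xi_N$ by zero outside $[0,1]$, and set
$$
A(\gamma):=\frac1N\int\xi_N(x)\xi_N(x+\gamma)\,dx\,,\qquad
A^+(\gamma):=\frac1N\,\re\int\xi_N(x)\overline{\xi_N(x+\gamma)}\,dx\,.
$$
Both are bounded, and vanish unless $|\gamma|<1$. Let $\varphi$ be a smooth radial
probability density on $\C$, supported in $|z|\le1/2$, and let
$\varphi_s:=s^{-2}\varphi(\cdot/s)$. Let $F_s$ be the function on the torus
$(\R^2\times\C)/\Z[\beta]$ obtained by summing
$N^{-1/2}\xi_N(x)1_{[0,1]}(y)\varphi_s(z)$ over the lattice.

The characters $j$ of the torus restrict to $\C$ as $e^{i\zeta_j\cdot z}$. In an
orthonormal basis of characters, $F_s$ has coefficients $c_j\hat\varphi(s\zeta_j)$,
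with $c_j$ independent of $s$. Compute the integrals of $|F_s|^2$ and of
$F_s(\cdot)F_s(\cdot+z)$, once by unfolding and once by Parseval's identity. With
$k_s(\gamma,z):=(1-|w(\gamma)|)_+\,(\varphi_s*\varphi_s)(z+z(\gamma))$ we get
\begin{align}
\sum_j|c_j|^2\hat\varphi(s\zeta_j)^2&=\sum_\gamma A^+(\gamma)k_s(\gamma,0)\,,\label{p1}\\
\sum_jc_jc_{-j}\,\hat\varphi(\rho\zeta_j)^2e^{i\zeta_j\cdot z}
&=\sum_\gamma A(\gamma)k_\rho(\gamma,z)\,.\label{p2}
\end{align}

By Lemma \ref{arith}, \eqref{p1} is bounded. For $s=\rho'$ it tends to $0$. Indeed,
the $\gamma$ with $|z(\gamma)|\le R^{1-3\eps/4}$ have total weight $o(1)$. For the
others Theorem \ref{clt} gives $b(\Lambda_\gamma)\to2D$, and with Lemma \ref{moments}
this gives $A^+(\gamma)\to0$. Since $\hat\varphi\ge c$ on the unit disc,
\begin{equation}\label{mass}
\sum_{|\zeta_j|\le1/\rho'}|c_j|^2\to0\,.
\end{equation}

Now let $|z|=r$. For the $\gamma$ which occur in \eqref{p2}, $\Lambda_\gamma$ is good
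and its radius is within $\rho$ of $r$. Expand $\E X_N^2$ for $\Lambda_\gamma$. The two
square terms are negligible by Lemma \ref{moments}, so Corollary \ref{radial} gives
$$
A(\gamma)=-\frac{1-|\gamma|}2\Big(\frac z{\bar z}\,a(S)+O(R^{-\eps/4})\Big)\,.
$$
By Lemma \ref{arith}, $\sum_\gamma(1-|\gamma|)_+k_\rho(\gamma,z)$ lies between $c$ and
$C$. Multiply \eqref{p2} by $\bar z/z$ and average over the circle $|z|=r$. The average
of $(\bar z/z)e^{i\zeta\cdot z}$ has the modulus of the Bessel function of order two at
$r|\zeta|$, which is at most $C\omega(r|\zeta|)$. Thus
$$
|a(S)|\le C\sum_j|c_jc_{-j}|\,\hat\varphi(\rho\zeta_j)^2\,\omega(r|\zeta_j|)
+CR^{-\eps/4}\,.
$$
The terms with $|\zeta_j|>1/\rho'$ add up to at most
$C(r/\rho')^{-1/2}\le CR^{-\eps/4}$, because \eqref{p1} is bounded. The other terms
define $m_R$, and \eqref{mass} shows that its mass tends to $0$. \qed

\subsection{Lyapunov function}

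A segment is {\sf resolved} if $d=0$ or if it is separated. Descendants of a resolved
segment are resolved.

\begin{thm}\label{rec}
Assume \eqref{hyp}. Fix $d\in\Z[\beta]$, and let $S=(J,d)$ with $|J|=\eta$. The
probability that $S_n$ is resolved at the time $n=\lfloor\eta^{-1/2}\rfloor$ tends to
$1$ as $\eta\to0$, uniformly in $J$.
\end{thm}

\prf Let $R_1$ be large, $R_{i+1}:=R_i^{1+\eps}$, and for $r\ge1$
$$
v(r):=K\Big(r^{-\eps/8}+\sum_i\int\omega(rt)\,m_{R_i}(dt)\Big)\,.
$$
At radius $r\in[R_i,R_{i+1})$ we use $N$-steps, with $N$ given by \eqref{scales} for
$R=R_i$. By Proposition \ref{spec}, $|a(S)|\le Dv(r)/4$ if the constant $K$ is large.

We have $|rv'|\le Cv$ and $\int_0^\infty\omega(t)\,dt/t<\infty$. Only $O(\log\log r)$
indices have $R_i^{1-\eps/2}\le r$, and their masses tend to zero. The other indices
contribute $O(1)$, because $\omega(t)\le t^2$. Hence
$$
v(r)+\int_1^rv(t)\,\frac{dt}t=o(\log\log r)\,.
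$$
Define $g=0$ on $[0,1]$ and $g'(r)=r^{-1}\exp(-\int_1^rv(t)\,dt/t)$ for $r>1$. For
large $r$ we have $rg'(r)\ge(\log r)^{-1/2}$ and $\sqrt{\log r}\le g(r)\le\log r$.
Lemma \ref{taylor} applies with $G=C\log r$, and its main term is
$$
-\frac{Ng'}{4r}\Big[v\,\big(b(S)+\re a(S)\big)+2\re a(S)\Big]
\le-\frac{D}8\,\frac N{r^2}\,r^{-\eps/8}(\log r)^{-1/2}\,.
$$
Since $N/r^2\ge cr^{-4\eps}$ and $\sqrt N/r\le r^{-\eps/2}$, the error term is of smaller
order. So is the contribution of the event $|X|>r/2$. Therefore, for some $R_*$, each
step from a radius $r\ge R_*$ decreases the mean of $g$ by at least $1/r$.

A long lattice segment of radius less than $R_*$ contains one of finitely many segments
$(I,d)$ with $I$ in a fixed grid. Each of these is separated, or has a descendant with
$d_n=0$. So there is $n_0$ such that an $n_0$-step resolves the segment with probability
at least $c$. Such a step increases the mean of $g$ by at most $C$. We use it at radii
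less than $R_*$.

Put $R':=\eta^{-1/10}$. Start at the first time at which $S_n$ is a long lattice
segment. This time has mean $O(\log(1/\eta))$, so the initial mean of $g$ is
$O(\log\log(1/\eta))$. Stop when the segment is resolved or the radius exceeds $R'$. For
a large constant $K'$, the non-negative quantity $g+K'1_{\{\text{not resolved}\}}$
decreases in the mean by at least $1/R'$ at each step. So the radius exceeds $R'$ with
probability at most $C\log\log(1/\eta)/g(R')$, which tends to $0$. The expected number of
steps is $O(R'\log\log(1/\eta))$, and each has mean duration $O(R'^2)$. The expected time
is therefore $o(\eta^{-1/2})$. \qed

\section{Matching problem for $\beta x+\alpha\bmod1$}\label{s6}

We return to the question of the introduction: {\it for a given slope $\beta$, do the
orbits of $0$ and $1$ meet for almost every $\alpha$?} We first compare a change of the
parameter with a change of the initial point.

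\begin{lem}\label{param}
Let $\alpha\notin\Q(\beta)$ be full, and let $\gamma\in\Z[\beta]$ with
$\alpha+\gamma\in(0,1)$. Let $s$ be uniform on $[0,\eta]$ and
$\alpha_s:=\alpha+(\beta-1)s$. With probability tending to $1$ as $\eta\to0$,
$$
T_{\alpha_s}^j(\alpha_s+\gamma)=T_\alpha^j(\alpha+\gamma+\beta s)-s\quad
\text{for all $j\le\eta^{-1/2}$}\,.
$$
\end{lem}

\prf We have $T_{\alpha_s}(x-s)=T_\alpha x-s$ modulo $1$. So the identity holds as long as
the orbit of $\alpha+\gamma+\beta s$ under $T_\alpha$ avoids $[0,\eta]$. The orbit of
$\alpha+\gamma$ never hits $0$. Hence, for fixed $j_0$ and small $\eta$, there is no visit
before time $j_0$. By \eqref{gap} a visit at time $j$ has probability at most
$C(\eta+\kappa^j)$. The total is at most $C(\sqrt\eta+\kappa^{j_0})$, and $j_0$ is
arbitrary. \qed

The next corollary is of the same nature as the results on dense critical orbits in
\cite{BK}.

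\begin{cor}\label{dense}
For almost every full $\alpha$ the orbit of $1$ is dense.
\end{cor}

\prf Let $K\subset[0,1]$ be an interval with rational endpoints, and let $E$ be the set of
parameters for which the orbit of $1$ avoids $K$. Let $\alpha\notin\Q(\beta)$ be full, and
write $T_\alpha1=\alpha+\gamma$. By \eqref{gap}, at time $\lfloor\eta^{-1/2}\rfloor$ the
orbit of $\alpha+\gamma+\beta s$ lies in the middle third of $K$ with probability at least
$c$. By Lemma \ref{param}, $\alpha$ is not a density point of $E$. So almost no full
parameter belongs to $E$. \qed

In the proof of the main theorem we use a maximal family of points which never merge. It is
the analogue of the coincidence rank of Barge and Kwapisz for Pisot substitutions
\cite{BaKw}.

\begin{thm}\label{main}
Let $\beta$ be a Salem number of degree four. For Lebesgue almost every $\alpha\in[0,1)$
there is $n\ge1$ such that $T_\alpha^n0=T_\alpha^n1$.
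\end{thm}

\prf By Lemma \ref{full} it suffices to consider full parameters. For a finite set
$\Gamma\subset\Z[\beta]$, let $E_\Gamma$ be the set of $\alpha$ such that
$\alpha+\Gamma\subset(0,1)$ and no two of these points ever merge under $T_\alpha$. Almost
every full $\alpha$ has the following properties: it is not in $\Q(\beta)$, the orbit of $1$
is dense, and it is a density point of each $E_\Gamma$ to which it belongs. Take such an
$\alpha$, and suppose that it does not have matching. Then \eqref{hyp} holds.

Call {\sf family} a finite set of translates $J+\gamma_i\subset[0,1]$ of an interval, with
$\gamma_i\in\Z[\beta]$, any two of which form a separated segment. The size of a family is
bounded. Indeed, at a large time each segment formed by the first point and another one is a
long lattice segment with probability at least $1/2$. So for some $x$ at least half of these
segments are long. Their differences are distinct, and by Theorem \ref{access} their radii are
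less than $R_0$. Let $m\ge1$ be the largest size of a family.

Iterate a family of size $m$ until the first time at which one of its points falls on $0$, for
some $x$ interior to $J$. Only one point does so, since two such points would merge to the
right of $x$. Let $y_2,\dots,y_m\in(0,1)\cap\Z[\beta]$ be the positions of the others. To the
right of $x$ we obtain a family whose left endpoints are $0,y_2,\dots,y_m$. To the left of $x$
we obtain a family whose right endpoints are $1,y_2,\dots,y_m$. Consider the points
$$
T0\,,\;T1\,,\;Ty_2\,,\dots,\;Ty_m\,.
$$
They belong to $\alpha+\Z[\beta]$, so all iterates of $T$ are continuous at these points. The
first two never merge, by \eqref{hyp}. No other two merge, since by continuity nearby points of
one of the two families would merge. So they form a set $\alpha+\Gamma$ with $\#\Gamma=m+1$ and
$\alpha\in E_\Gamma$.

Let $s$ be uniform on $[0,\eta]$, and follow the points $\alpha+\gamma+\beta s$,
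$\gamma\in\Gamma$, under $T_\alpha$. By Theorem \ref{rec}, with probability tending to $1$ all
the pairs are resolved at time $\lfloor\eta^{-1/2}\rfloor$. They cannot all be separated, since
this would give a family of size $m+1$. So two of the points have merged. By Lemma \ref{param},
$\alpha_s\notin E_\Gamma$ with probability tending to $1$. This contradicts the fact that
$\alpha$ is a density point of $E_\Gamma$. \qed

\begin{cor}
Let $\beta$ be a Salem number of degree four. For all $\alpha$ in an open subset of $(0,1)$ of
full measure, the strings $\underline u^{\alpha,\beta}$ and $\underline v^{\alpha,\beta}$ agree
from some index on, and the invariant density of $T_\alpha$ takes finitely many values.
\end{cor}

\prf If $\alpha\notin\Q(\beta)$ has matching at time $n$, then the first $n$ digits of $0$ and of
$1$ are constant near $\alpha$, by \eqref{coset}. So $T^n1-T^n0$ vanishes near $\alpha$. Apply
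Theorem \ref{main} and \eqref{parry}. \qed

\end{document}
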